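# Anharmonicity restores Mixing, Ergodicity and the Fluctuation-Dissipation Theorem in systems with memory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** In the linear generalized Langevin equation, a hole in the spectrum of the noise can break the mixing condition (MC), the ergodic hypothesis (EH) and the fluctuation-dissipation theorem (FDT). We prove that anharmonicity, however weak, removes this violation, provided the noise has a power-law tail at high frequencies. The spectrum may have gaps, sharp edges and power laws at finite frequencies, and the potential need not be convex. The equilibrium dynamics is then a Kolmogorov system in any finite dimension, so it is mixing of all orders. The effective temperature equals that of the reservoir, and there is no ballistic motion in a periodic potential. Among one-dimensional confining polynomial and analytic periodic potentials, only the harmonic and the constant ones can violate the hierarchy.

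## 1 Introduction

Vainstein, Costa and Oliveira [1], following Costa *et al.* [2], described the hierarchy MC ⇒ EH ⇒ FDT for the linear generalized Langevin equation (GLE). If $R(t)$ is the normalized velocity correlation, a particle prepared at temperature $T_0$ in a reservoir at temperature $T$ reaches

$$T_{\rm eff}=T+R^2(\infty)\,(T_0-T).\tag{1}$$

They obtained $R(\infty)\ne0$, together with ballistic motion, from a noise with no low frequencies. They closed by asking for a theory that covers both nonlinear forces and the ballistic case.

The linear problem is now well understood. Bao *et al.* [3] and Lapas *et al.* [4] analyzed the ballistic violation. Dhar and Wagh [5] and Plyukhin [6] studied a second mechanism, a localized mode whose frequency lies outside the spectrum of the bath.

The rigorous nonlinear results known to us use noise at all frequencies. The closest is that of Jakšić and Pillet [7], who proved mixing under a polynomial lower bound on the spectral strength at every frequency. Later work treats finite sums of exponentials [8], or power-law memory accompanied by white noise [9, 10]. Gaps are thus excluded, and the simulations point both ways. Siegle *et al.* [11] saw a periodic potential suppress ballistic diffusion when the spectrum vanishes at zero frequency. Dhar and Wagh [5] saw a quartic term obstruct equilibration in a band-limited bath.

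Here we require a lower bound on the spectrum only near infinite frequency. The corresponding linear system may be non-ergodic, so the proof has to draw its mixing from the nonlinearity. Our theorem does not contain that of [7], since we assume anharmonicity and some regularity of the memory.

The plan is the following. Section 2 gives the model. In Sec. 3 we separate high-frequency packets from the noise, and in Sec. 4 we show that anharmonicity lets them steer the particle. In Sec. 5 we use them to join the past of one trajectory to the future of another. The main theorem is proved in Sec. 6 and applied to ballistic motion in Sec. 7. We conclude in Sec. 8.

Let us first fix the concepts. Let $\Phi_t$ be a flow preserving a probability $\mu$, with average $\langle\cdot\rangle$, and write $A(t)=A\circ\Phi_t$. By the MC we mean

$$\lim_{t\to\infty}\langle A(t)B\rangle=\langle A\rangle\langle B\rangle\qquad\text{for all }A,B\in L^2(\mu).\tag{2}$$

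By the EH we mean that the time average of every integrable $A$ equals $\langle A\rangle$ almost surely. The flow has the *Kolmogorov property* if, for every finite-valued $A$, the process $(A(n))_{n\in\mathbb Z}$ has a trivial tail σ-algebra. This implies mixing of all orders [12].

## 2 Memory and Nonlinearity

We set the mass and $k_BT$ equal to one. The position lies in $Q=\mathbb R^d$ or $Q=\mathbb R^d/\mathbb Z^d$, and for $t\in\mathbb R$

$$\dot q=p,\qquad \dot p=-\nabla V(q)-\int_0^t\Pi(t-s)p(s)\,ds+F(t).\tag{3}$$

The components of $F$ are independent centered stationary Gaussian processes with covariance

$$\Pi(t)=\int_0^\infty\rho(\omega)\cos(\omega t)\,d\omega,\qquad 0\le\rho\in L^1 .$$

Our assumptions on the noise are:

- **(N1)** For some integer $k\ge2$ and some $\omega_0\ge1$, we have $\rho(\omega)\ge c\,\omega^{-k}$ when $\omega\ge\omega_0$.
- **(N2)** $\Pi$ is smooth on $[0,\infty)$, with one-sided derivatives at $0$, and $|\Pi^{(j)}(t)|\le C_j/(1+t)$ for $j\ge1$.

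Both hold if $\omega\rho(\omega)$ has bounded variation on bounded intervals and $\rho$ agrees at large $\omega$ with a nonzero even rational function. To see this, split $\rho$ with a smooth cutoff. One integration by parts handles the compactly supported piece. Up to a remainder of arbitrarily fast decay, the other piece is a combination of powers of $(1+\omega^2)^{-1}$, whose transforms are polynomials times $e^{-t}$. Gaps, jumps and every law $\rho\sim\omega^\beta$ with $\beta>-1$ at the origin are therefore allowed.

We measure anharmonicity by

$$\chi(z)=\min_{|u|=1}\ \max_{|e|=1}\ \big|D^3V(z)[u,e,e]\big| ,$$

which is $|V'''(z)|$ when $d=1$. We assume, for some integer $r\ge1$:

- **(V1)** $V\in C^4$, and its derivatives up to order four are $O((1+|z|)^r)$. If $Q=\mathbb R^d$, then $V(z)\ge c|z|^{1/r}-C$.
- **(V2)** ${\rm Leb}\{|z|\le R:\chi(z)\le\epsilon\}\le CR^r\epsilon^{1/r}$ for $R\ge1$ and $0<\epsilon<1$.

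If $V$ is a polynomial, or is real-analytic and periodic, (V2) holds for large $r$ as soon as $\chi\not\equiv0$. Indeed, the Gram determinant of $u\mapsto D^3V(z)[u,\cdot,\cdot]$ is then a nonzero polynomial or analytic function, and it is at most $\chi^2$ times a polynomial in $|z|$. The standard sublevel estimates for such functions give (V2). One example is any set of bilinearly coupled quartic oscillators.

A state is $x=(q_0,p_0,F)\in X=Q\times\mathbb R^d\times C(\mathbb R,\mathbb R^d)$. The measure $\mu$ is the product of the Gibbs law, proportional to $e^{-|p_0|^2/2-V(q_0)}$, and the law of $F$. Since $\Pi$ is positive definite, the energy at time $t\ge0$ exceeds its initial value by at most $\int_0^t|p||F|$. Solutions are therefore global. Negative times are obtained by the reversal $x\mapsto(q_0,-p_0,F(-\cdot))$, which preserves $\mu$. The flow is

$$\Phi_tx=(q(t),p(t),F_t),\qquad F_t(s)=F(t+s)-\int_0^t\Pi(t+s-u)p(u)\,du .$$

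We recall why $\Phi_t$ preserves $\mu$ [13]. For $\rho=\sum c_i^2\delta_{\omega_i}$, write $F(s)=\sum c_i(a_i\cos\omega_is+b_i\sin\omega_is)$. The flow is then

$$\dot q=p,\quad \dot p=-\nabla V+\textstyle\sum c_ia_i,\quad \dot a_i=\omega_ib_i-c_ip,\quad \dot b_i=-\omega_ia_i .$$

It preserves volume and $V+\frac12|p|^2+\frac12\sum(|a_i|^2+|b_i|^2)$. For general $\rho$, discretize. The kernels converge locally uniformly, and the noises converge in law because $\int\omega^{1/2}\rho<\infty$ by (N2). Finally, $\Phi_t$ is continuous in the state and the kernel.

On the torus we lift positions to $\mathbb R^d$ before subtracting or differentiating them, and conditions on $|q|$ are void.

## 3 Noise

We fix three constants, whose roles will appear below:

$$b=3+2r\big(d(k+3)+1\big),\qquad \alpha=\frac1{5b(2k+17)},\qquad \gamma=1-\alpha .$$

Choose a real even function $\varphi$ with $\varphi(0)=1$, with Fourier transform supported in $1\le|\omega|\le2$, and with

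$$|\varphi^{(i)}(s)|\le Ce^{-|s|^\gamma},\qquad i\le k+2 .$$

The transform of a suitable Gevrey bump function has these properties, since $\gamma<1$. The *packet* with center $s_\nu$ and width $\sigma_\nu$ is $h_\nu=\varphi_\nu''$, where $\varphi_\nu(t)=\varphi((t-s_\nu)/\sigma_\nu)$.

Let $\mathcal H$ be the Cameron–Martin space of $F$, and let $W(g)$ be the Gaussian variable associated with $g\in\mathcal H$ [14]. If $\hat g$ vanishes for $|\omega|<\omega_0$, then (N1) gives

$$\|g\|_{\mathcal H}^2=\frac1{2\pi^2}\int\frac{|\hat g(\omega)|^2}{\rho(|\omega|)}\,d\omega\le C\|g^{(k)}\|_{L^2}^2 .$$

**Lemma 1.** *Consider packets with $\sup_t\sum_\nu e^{-|(t-s_\nu)/\sigma_\nu|^\gamma}\le C$, and weights $0<\varepsilon_\nu\le\sigma_\nu^{k+3}$. If $\sup\sigma_\nu$ is small enough, then on an enlarged probability space*

$$F=F^\circ+\sum_\nu\varepsilon_\nu G_\nu h_\nu ,$$

*where the $G_\nu$ are independent standard Gaussian vectors, independent of $(q_0,p_0,F^\circ)$.*

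*Proof.* Treat each component separately, and put $g_\nu=\varepsilon_\nu h_\nu$. Then $|g_\nu^{(k)}(t)|\le C\sigma_\nu e^{-|(t-s_\nu)/\sigma_\nu|^\gamma}$. By Cauchy–Schwarz,

$$\Big\|\sum y_\nu g_\nu\Big\|^2_{\mathcal H}\le C\int\Big(\sum|g^{(k)}_\nu|\Big)\Big(\sum y_\nu^2|g_\nu^{(k)}|\Big)dt\le\sum y_\nu^2 .$$

Hence there is a Gaussian sequence $\xi$, independent of $x$, with covariance $\delta_{\nu\nu'}-(g_\nu,g_{\nu'})_{\mathcal H}$. The variables $G_\nu=W(g_\nu)+\xi_\nu$ are independent and standard, and $\mathbb E[F(t)G_\nu]=g_\nu(t)$. So $F-\sum G_\nu g_\nu$ is uncorrelated with them. ∎

## 4 Response in a Short Window

A packet contains only high frequencies. In a harmonic system it cannot act on a mode inside a gap, but an anharmonic force mixes frequencies. Komech and Komech [15] used this spreading of the spectrum for a field of finite energy. We need a quantitative form of it at positive temperature.

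### Linear estimates

Fix integers $J$ and $L$, with $L$ even, and consider a short window $[0,\ell]$. Constants may depend on $J$ and $L$, but exponents will not, unless shown. A quantity is *negligible* if it is $O(\ell^M)$ for every $M$.

For a matrix function with $\|\Lambda\|_\infty\le\ell^{-1/2}$, put

$$\mathcal L_\Lambda\delta=\ddot\delta+\big(\Lambda(t)+\Pi(0)\big)\delta+\int_0^t\Pi'(t-s)\delta(s)\,ds .$$

When $\Lambda=D^2V(q)$ and $\delta(0)=0$, this is the linearization of Eq. (3), with the memory term integrated by parts. Write $\|\delta\|=\sup|\delta|+\ell\sup|\dot\delta|$. Integrating twice gives, for small $\ell$,

$$\|\delta\|\le C\big(|\delta(0)|+\ell|\dot\delta(0)|+\ell\,\|\mathcal L_\Lambda\delta\|_{L^1}\big).\tag{4}$$

Let $\mathcal G_\Lambda f$ solve $\mathcal L_\Lambda\delta=f$ with zero initial data.

Place packets of a common width $\sigma\le\ell^2$ at the points $s_j=j\ell/(L+1)$, $1\le j\le L$. Applying Eq. (4) to $\mathcal G_\Lambda(h_je)-\varphi_je$, for a unit vector $e$, gives

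$$\|\mathcal G_\Lambda(h_je)-\varphi_je\|\le C\sigma .\tag{5}$$

We want to control the final data and $J$ moments of $\delta$, namely

$$Y(\delta)=\Big(\delta(\ell),\ \ell\dot\delta(\ell),\ \Big(\ell^{-1}\!\int_0^\ell\delta(s)(s/\ell)^i\,ds\Big)_{0\le i<J}\Big)\in\mathbb R^{d(J+2)} .$$

For a unit vector $\zeta=(\zeta_1,\dots,\zeta_{J+2})$, define $u_\zeta$ by $\zeta\cdot Y(\mathcal G_\Lambda f)=\int_0^\ell u_\zeta\cdot f$. By Eq. (4), the Green matrix of $\mathcal L_\Lambda$ is $(t-s)I+O(\ell^2)$ in the norm $\|\cdot\|$ on $t\ge s$. Therefore

$$u_\zeta(s)=\ell P_\zeta(s/\ell)+O(\ell^2),\qquad P_\zeta(\theta)=\zeta_1(1-\theta)+\zeta_2+\sum_{i<J}\zeta_{i+3}\int_\theta^1(y-\theta)y^i\,dy .\tag{6}$$

The map $\zeta\mapsto P_\zeta$ is a linear bijection onto the vector polynomials of degree at most $J+1$. Applied to differences of Green matrices, Eq. (4) also shows that $u_\zeta(s)$ is Lipschitz in $s$ and in $\Lambda$, with constants independent of $\ell$.

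Now take the width $\tau=\ell^b$ and define the *gain matrix* by

$$\Gamma(\Lambda)c=Y\Big(\mathcal G_\Lambda\sum_jc_jh_j\Big),\qquad c\in\mathbb R^{dL}.$$

Equations (4) and (5) give

$$\|\Gamma(\Lambda)\|\le C,\qquad\|\Gamma(\Lambda)-\Gamma(\Lambda')\|\le\|\Lambda-\Lambda'\|_\infty .\tag{7}$$

### Good windows

Put $\kappa=1/(4r)$. For small $\ell$, the derivatives of $V$ of orders 2, 3 and 4 are bounded by $\ell^{-1/2}$ on $|z|\le3\ell^{-\kappa}$. A path on $[0,\ell]$ is *tame* if $|q|,|p|\le\ell^{-\kappa}$ there. It is *good* if it is tame and

$$|\Gamma(D^2V(q))^{\mathsf T}\zeta|\ge\tau^{k+6}\qquad\text{for all unit vectors }\zeta .$$

**Proposition 2.** *For all $J$ and $M$ there is an $L$ such that the equilibrium path on $[0,\ell]$ is good with probability at least $1-C\ell^M$.*

*Proof.* We use the following elementary fact twice. Suppose that $\Psi$ is $C^1$ on a convex subset of $\mathbb R^m$, and that $\|D_0^{-1}D\Psi-I\|\le\frac12$ for a fixed matrix $D_0$. Then $\Psi$ is injective, and

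$${\rm Leb}\,\Psi^{-1}(E)\le2^m\,{\rm Leb}(E)/|\det D_0| .\tag{8}$$

*Step 1: varying the noise.* By stationarity and Eq. (3), $\sup_{[0,1]}(|q|+|p|)$ has all moments. So the path is tame outside an event of negligible probability.

For $\sigma=\ell^2$ or $\sigma=\tau$, Lemma 1 gives $F=F^\circ+\sum_jy_jh_j$ with $y=\sigma^{k+3}G$. Outside an event of negligible probability, $y$ lies in the ball $\mathbb B=\{|y|\le\sigma^{k+2}\}$.

Condition on $(q_0,p_0,F^\circ)$ and call the solution $q_y$. Suppose that $q_{y_*}$ is tame for some $y_*\in\mathbb B$. Then Eq. (5) and a continuity argument along segments give, throughout $\mathbb B$ and uniformly on $[0,\ell]$,

$$\partial_{y_j}q_y=\varphi_jI+O(\sigma),\qquad|q_y-q_{y_*}|\le C\sigma^{k+2}.\tag{9}$$

*Step 2: the path sees the anharmonicity.* Take $\sigma=\ell^2$ and a set $S$ of $L/2$ indices, and freeze the $y_j$ with $j\notin S$. By Eq. (9), the map $(y_j)_{j\in S}\mapsto(q_y(s_j))_{j\in S}$ has Jacobian matrix $I+O(\sigma)$. The density of each $y_j$ is at most $\ell^{-2d(k+3)}$. By (V2), the part of $\{\chi\le\ell^{b-3}\}$ within reach has measure at most

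$$C\ell^{-1+(b-3)/r}=C\ell^{2d(k+3)+1}.$$

By Eq. (8), the probability that $y\in\mathbb B$, the path is tame, and $\chi(q(s_j))\le\ell^{b-3}$ for all $j\in S$ is at most $C\ell^{L/2}$.

Call a tame path *active* if $\chi(q(s_j))>\ell^{b-3}$ for more than $L/2$ indices. Summing over $S$, we find that the path is active with probability at least $1-C\ell^{L/2}$.

*Step 3: one direction $\zeta$.* Take $\sigma=\tau$, fix $\zeta$, and suppose that $q_{y_*}$ is active for some $y_*\in\mathbb B$. The gradient of $\Psi(y)=\zeta\cdot Y(q_y)$ is $\Gamma(D^2V(q_y))^{\mathsf T}\zeta$.

By Lagrange interpolation, $|P_\zeta(s_j/\ell)|\ge c$ for all but at most $J+1$ indices. By Eq. (6), there are then a set $S$ of $L'=L/2-J-1$ indices and unit vectors $e_j$ such that, at $y_*$,

$$\big|D^3V(q(s_j))[u_\zeta(s_j),e_j,e_j]\big|\ge c\,\ell^{b-2},\qquad j\in S .$$

Let only the coordinates $z_j=e_j\cdot y_j$, $j\in S$, vary. Differentiating Eq. (3) twice gives

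$$\partial_{z_i}\partial_{z_j}\Psi=-\int_0^\ell D^3V(q_y)\big[u_\zeta,\partial_{z_i}q_y,\partial_{z_j}q_y\big]\,ds ,$$

with $u_\zeta$ computed along $q_y$.

Insert Eq. (9). The terms containing an $O(\tau)$ factor contribute $O(\tau^2)$, and the terms $\varphi_i\varphi_j$ with $i\ne j$ are negligible. In the term $\varphi_j^2$, replace $D^3V(q_y)$ and $u_\zeta$ by their values at $s=s_j$, $y=y_*$. By tameness and the Lipschitz bounds on $u_\zeta$, this costs $O(\tau^2\ell^{-1/2})$. Throughout $\mathbb B$ the Hessian is therefore

$$D_0+O(\tau\ell^{b-1/2}),$$

where $D_0$ is a constant diagonal matrix with entries of modulus at least $c\,\tau\ell^{b-2}$.

Apply Eq. (8) to $\nabla_z\Psi$. The density of each $z_j$ is at most $\tau^{-k-3}$. Hence the probability that $y\in\mathbb B$, the path is active, and $|\Gamma^{\mathsf T}\zeta|\le2\tau^{k+6}$ is at most

$$C\Big(\frac{\tau^{k+6}}{\tau\,\ell^{b-2}\,\tau^{k+3}}\Big)^{L'}\le C\tau^{L'} .$$

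*Step 4: all directions.* By Eq. (7), it is enough to test $\zeta$ on a net of mesh $c\tau^{k+6}$. Such a net needs at most $C\tau^{-(k+6)d(J+2)}$ points. Choose $L$ with $L'\ge(k+6)d(J+2)+M$. ∎

## 5 Joining Past and Future

Write $x\sim_+x'$ if the two trajectories satisfy

$$\sum_{n\ge0}\ \sup_{n\le t\le n+1}{\rm dist}\big((q,p)(t),(q',p')(t)\big)^2<\infty .$$

Define $x\sim_-x'$ in the same way for negative times.

Making trajectories converge by a Girsanov shift of the noise is the method of asymptotic coupling [16]. Correcting the difference window by window through the linearized equation is also an established idea [17]. Two things change here. The control acts in both directions of time at once. Also, a function with a spectral gap cannot vanish on a half-line, so every packet disturbs earlier times. We let the frequencies grow fast enough for these precursors to be harmless.

Call $w=(w_q,w_p,g)\in\mathbb R^d\times\mathbb R^d\times\mathcal H$ *admissible* if $|g(t)+\Pi(t)w_q|\le C/(1+t)$ for $t\ge0$.

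**Proposition 3.** *Let $w$ be admissible and let $N$ be large. There are a set $X_N$ with $\mu(X_N^c)\le CN^{-3}$, and a random state $\tilde x$ defined jointly with $x\sim\mu$, with the following properties.*

1. *The law of $\tilde x$ is absolutely continuous with respect to $\mu$.*
2. *Outside an event of probability $CN^{-3}$, if $x$ and $x+w/N$ belong to $X_N$, then $\tilde x\sim_-x$ and $\tilde x\sim_+x+w/N$.*

*Proof.* For $n\ge N$ put

$$\ell_n=n^{-\alpha},\qquad\tau_n=\ell_n^b,\qquad\varepsilon_n=\tau_n^{k+10},\qquad d_n=n^{-3/4}.$$

Note that $\tau_n^{2k+17}=n^{-1/5}$. Let $t_N=0$, $t_{n+1}=t_n+\ell_n$ and $I_n=[t_n,t_{n+1}]$. Take $J=b(k+7)+2$, and take $L$ from Proposition 2 with $M=4/\alpha$. Constants below do not depend on $n$ or $N$, and negligible means $O(n^{-M'})$ for every $M'$.

Let $X_N$ be the set of states whose path and time-reversed path are good on every $I_n$. By stationarity, $\mu(X_N^c)\le C\sum_{n\ge N}n^{-4}$.

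**The control.** Put $L$ packets of width $\tau_n$ in $I_n$, as in Sec. 4, and put their mirror images in $-I_n$. For $c=(c^+,c^-)\in\mathbb R^{2dL}$, let $H_nc$ be the corresponding combination of these packets.

A packet of the $m$-th window is centered at least $\ell_m/(L+1)$ from the ends of that window, and $\ell_m/\tau_m\ge m^\alpha$. So Lemma 1 applies, and

$$F=F^\circ+\sum_n\varepsilon_nH_nG_n .$$

For the same reason, the packets outside $I_n$, taken with coefficients bounded by one, have a negligible sum on $I_n$. For windows with $m<n/2$, use that their distance from $I_n$ is at least $cn^{1-\alpha}$.

We set

$$\tilde x=(q_0,p_0,F+h),\qquad h=\sum_nH_nc_n ,$$

and define $c_n$ recursively. Let $F^{[n]}$ and $h^{[n]}$ be $F$ and $h$ with the terms of index $m\ge n$ deleted from the sums. Let $q^{[n]}$ be the trajectory of $(q_0,p_0,F^{[n]})+w/N$, and let $\tilde q^{[n]}$ be that of $(q_0,p_0,F^{[n]}+h^{[n]})$. On $I_n$ put

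$$\delta^{[n]}=\tilde q^{[n]}-q^{[n]},\qquad\Lambda_0=D^2V(q^{[n]}),\qquad\Gamma_0=\Gamma(\Lambda_0),$$

$$c_n^+=-\Gamma_0^{\mathsf T}(\Gamma_0\Gamma_0^{\mathsf T})^{-1}Y(\delta^{[n]}).\tag{10}$$

If this is undefined, or exceeds $\tau_n^{-k-7}d_n$ in norm, put $c_n^+=0$. Define $c_n^-$ in the same way from the time-reversed states, with $w$ replaced by $0$.

The vector $c_n$ depends only on $(q_0,p_0,F^\circ)$ and on the $G_m$ with $m<n$. Moreover $|c_n^\pm|/\varepsilon_n\le n^{-11/20}$, which is square-summable. Passing from $F$ to $F+h$ replaces $G_n$ by $G_n+c_n/\varepsilon_n$. By the discrete Girsanov theorem, $\tilde x$ has law $\mu$ under an equivalent probability. This proves the first assertion.

**The induction.** Discard the event that $|G_n|>1/\tau_n$ for some $n$; its probability is $O(N^{-3})$. We treat positive times. The argument for negative times is identical, with $w=0$.

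Let $q$ and $\tilde q$ be the trajectories of $x+w/N\in X_N$ and of $\tilde x$, and put $\delta=\tilde q-q$. We claim that, for every $n\ge N$,

$$\|\delta\|_{I_n}\le\tau_n^{-k-7}d_n,\qquad|Y(\delta|_{I_n})|\le\ell_n^2d_n .\tag{11}$$

Assume this for all earlier windows.

*(a) The force left by the past.* On $I_n$, with the memory in $\mathcal L$ starting at $t_n$, we have $\mathcal L_{\Lambda_2}\delta=h+f$. Here $\Lambda_2=\int_0^1D^2V(q+\theta\delta)\,d\theta$ and

$$f(t)=-\frac{g(t)+\Pi(t)w_q}{N}-\int_0^{t_n}\Pi'(t-s)\delta(s)\,ds .$$

Since $N(1+t_n)\ge N(n-N+1)\ell_n\ge n^{1-\alpha}$, the first term is $O(d_n)$.

On an earlier window $I_m$, expand $\Pi'(t-s)$ in $s$, with a remainder of order $J$. By (N2) and Eq. (11), that window contributes at most

$$\frac{C\big(\ell_m^3d_m+\ell_m^{J+1}\tau_m^{-k-7}d_m\big)}{1+t_n-t_{m+1}}\le\frac{C\,m^{-3/4-3\alpha}}{(n-m)\,\ell_n}.$$

The sum over $m<n$ is $O(n^{-3/4-2\alpha}\log n)$. Thus $|f|\le Cd_n$ on $I_n$. We also have $|\delta(t_n)|+\ell_n|\dot\delta(t_n)|\le Cd_n$. This follows from Eq. (11) when $n>N$, and from $1/N\le d_N$ when $n=N$.

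*(b) The precursors.* On $[0,t_n]$, the forces driving $q^{[n]}$ and $\tilde q^{[n]}$ differ from those driving $q$ and $\tilde q$ only by packets of index $m\ge n$. Their coefficients are bounded by one. Since $(s+s')^\gamma\ge\frac12(s^\gamma+s'^\gamma)$, the difference is at most

$$\eta_n\exp\Big[-\tfrac12\big((t_n-t)/\tau_n\big)^\gamma\Big],$$

with $\eta_n$ negligible.

Within distance one of $q$ and $\tilde q$ we have $\|D^2V\|\le\ell_n^{-1/2}$. By Gronwall's inequality, a perturbation grows by at most $\exp(n^\alpha s)$ in time $s$. For $0\le s\le t_n\le n$,

$$n^\alpha s\le n^{2\alpha}s^\gamma\le\tfrac12(s/\tau_n)^\gamma ,$$

because $b\gamma>2$. So the decay of the precursors beats the growth. Both $q^{[n]}-q$ and $\tilde q^{[n]}-\tilde q$ are negligible in $C^1[0,t_n]$.

*(c) The present window.* Drop the index from $\ell_n$ and $\tau_n$. The paths below stay within distance one of $q$, by a continuity argument using the bounds obtained, so Eqs. (4) and (5) apply.

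On $I_n$, the forces driving $q$ and $q^{[n]}$ differ by $\varepsilon_nH_nG_n$, up to a negligible term. By (b) and Eq. (5), $|q^{[n]}-q|\le C\tau^{k+9}$. Hence $\|\Lambda_0-D^2V(q)\|_\infty\le\tau^{k+8}$. Since $q$ is good, Eq. (7) gives

$$|\Gamma_0^{\mathsf T}\zeta|\ge\tfrac12\tau^{k+6}\qquad\text{for all unit }\zeta .$$

By (b), $\delta^{[n]}$ has the same data at $t_n$ as $\delta$ and satisfies $\mathcal L_{\Lambda_1}\delta^{[n]}=f$, both up to negligible errors. Here $\Lambda_1=\int_0^1D^2V(q^{[n]}+\theta\delta^{[n]})\,d\theta$. By (a) and Eq. (4), $\|\delta^{[n]}\|\le Cd_n$.

The vector in Eq. (10) therefore has norm at most $C\tau^{-k-6}d_n$, and it is not replaced by zero. Equations (4) and (5) now give

$$\|\delta\|\le Cd_n+C(\ell/\tau)\,\tau^{-k-6}d_n\le\tau^{-k-7}d_n .$$

This is the first bound in Eq. (11). Since $d_n\le\tau^{2k+16}$, it also follows that $\|\Lambda_0-\Lambda_i\|_\infty\le\tau^{k+8}$ for $i=1,2$.

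Finally, let

$$e=\delta-\delta^{[n]}-\mathcal G_{\Lambda_0}H_n(c_n^+,0).$$

By Eq. (10), $Y(\delta)=Y(e)$. The function $e$ has negligible initial data and, up to a negligible term,

$$\mathcal L_{\Lambda_0}e=(\Lambda_0-\Lambda_2)\delta-(\Lambda_0-\Lambda_1)\delta^{[n]} .$$

By Eq. (4), $|Y(e)|\le C\ell^2\tau d_n\le\ell^2d_n$. This completes the induction.

Equation (11) gives $|\delta|+|\dot\delta|\le n^{-11/20}$ on $I_n$. This is square-summable, so $\tilde x\sim_+x+w/N$. ∎

## 6 Mixing, Ergodicity, and the Fluctuation-Dissipation Theorem

We can now reach the main result. The first step follows Hopf's argument [18]: a quantity determined both by the remote past and by the remote future must be constant.

**Lemma 4.** *Let $f$ be measurable. Suppose that, for $x,x'$ in a set of full measure, $f(x)=f(x')$ whenever $x\sim_+x'$ or $x\sim_-x'$. Then $f$ is almost surely constant.*

*Proof.* Let $w=(w_q,w_p,g)$ be admissible. Translations by multiples of $w$ preserve null sets. So, in Proposition 3, the states $x$, $\tilde x$ and $x+w/N$ lie almost surely in the given set of full measure. Consequently

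$$E_N=X_N^c\ \cup\ \{x\in X_N:\ x+w/N\in X_N,\ f(x+w/N)\ne f(x)\}$$

has measure at most $CN^{-3}$.

If $f(x+w)\ne f(x)$, then $x+iw/N\in E_N$ for some $0\le i\le N$. Let $B_R$ be the set where $|q_0|,|p_0|,|W(g)|\le R$. The Cameron–Martin formula gives

$$\mu\{x\in B_R:\ x+\theta w\in E\}\le C_R\,\mu(E),\qquad0\le\theta\le1 .$$

Therefore $\mu\{x\in B_R:f(x+w)\ne f(x)\}\le C_RN^{-2}$. Letting $N\to\infty$ and then $R\to\infty$, we obtain $f(x+w)=f(x)$ almost surely.

The admissible vectors form a linear space. By (N2) it contains, for $e\in\mathbb R^d$ and $s\in\mathbb R$,

$$\big(0,0,(\Pi(\cdot-s)-\Pi)e\big),\qquad(0,e,0),\qquad(e,0,-\Pi e).$$

The vectors of the first kind span a dense subspace of $\mathcal H$. Indeed, an element orthogonal to all of them is a constant function, while every element of $\mathcal H$ vanishes at infinity by the Riemann–Lebesgue lemma. By the Gaussian zero–one law [14], $f$ does not depend on $F$. The other two kinds remove the dependence on $p_0$ and $q_0$. ∎

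**Theorem 5.** *Under (N1), (N2), (V1) and (V2), the flow $(\Phi_t,\mu)$ of Eq. (3) has the Kolmogorov property. In particular, the MC and the EH hold.*

*Proof.* We use two results of the Rokhlin–Sinai theory [12].

- The past and future tails of a finite-valued stationary process agree up to null sets. If they are trivial, the shift has the Kolmogorov property.
- This property passes to factors, and to a system generated by an increasing sequence of factors that have it.

Choose functions $\psi_i:X\to[\frac14,\frac34]$, each a Lipschitz function of $(q(s),p(s))$ for one $s\in[0,1]$. Choose them so that they separate paths on $[0,1]$, and so that each occurs infinitely often in the list. Let $U_{n,i}$ be independent uniform variables on $[0,1]$, independent of $x$, and put

$$Z_{n,i}=\mathbf 1\{U_{n,i}\le\psi_i(\Phi_nx)\}.$$

Fix $m$, and let $E$ be a tail event of the finite-valued stationary process $(Z_{n,1},\dots,Z_{n,m})_{n\in\mathbb Z}$. Given $x$, the $Z_{n,i}$ are independent, so $f(x)=\mathbb P(E\mid x)$ is $0$ or $1$. For almost every $x$, it can be computed from either the future or the past version of $E$.

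If $x\sim_+x'$, then $\sum_{n\ge0}\sum_{i\le m}|\psi_i(\Phi_nx)-\psi_i(\Phi_nx')|^2<\infty$. By Kakutani's theorem [19], the conditional laws of the future given $x$ and given $x'$ are equivalent. Hence $f(x)=f(x')$. The same holds for $\sim_-$. By Lemma 4, $f$ is constant, so the tail is trivial.

By the law of large numbers, the family of all $Z_{n,i}$ determines every $\psi_i(\Phi_nx)$. It therefore determines the path, and hence $x$ through Eq. (3). So $\Phi_1$ is a factor of an increasing limit of Kolmogorov systems, and has the Kolmogorov property.

Mixing of $\Phi_1$ gives Eq. (2), because $\{A(s):0\le s\le1\}$ is compact in $L^2(\mu)$. The EH follows from Birkhoff's theorem. ∎

The last link of the hierarchy concerns systems that start out of equilibrium. Let $\nu\ll\mu$ be the initial law. For instance, the particle may have any density in $(q_0,p_0)$, independently of the thermal noise.

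**Corollary 6.** *Under the same assumptions:*

1. *We have $\langle A(t)\rangle_\nu\to\langle A\rangle$ for bounded $A$. If $d\nu/d\mu\in L^s$ for some $s>1$, this also holds for every $A$ with finite moments of all orders.*
2. *In the latter case, the aged random force obeys the FDT: $\langle F_t(u)F_t(u')^{\mathsf T}\rangle_\nu\to\Pi(u-u')I$.*
3. *Let $\mathcal K_\theta$ add $\theta e$ to the momentum, with $|e|=1$. For bounded $A$, the aged response also obeys the FDT:*

$$\frac{d}{d\theta}\Big|_{\theta=0}\ \lim_{t_w\to\infty}\big\langle A\circ\Phi_t\circ\mathcal K_\theta\circ\Phi_{t_w}\big\rangle_\nu=\big\langle A(t)\,e\cdot p(0)\big\rangle .$$

*Proof.* The first statement is Eq. (2) with $B=d\nu/d\mu$, extended by density. The second is a special case of it. By the first statement, the limit in the third equals $\langle A(t)\exp(\theta e\cdot p_0-\theta^2/2)\rangle$, which we differentiate. ∎

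A Maxwellian velocity at any temperature $T_0>0$, with the position in equilibrium, has a density in some $L^s$ with $s>1$. Taking $A=|p|^2/d$, we find that Eq. (1) is replaced by

$$T_{\rm eff}=T .\tag{12}$$

## 7 Ballistic Motion

Take $d=1$. Consider the band noise of [1], supplemented by a tail of arbitrarily small strength $\eta>0$:

$$\rho(\omega)=\begin{cases}0,&\omega<\omega_1,\\ 2\gamma_0/\pi,&\omega_1<\omega<\omega_2,\\ \eta\,\omega^{-2},&\omega>\omega_2 .\end{cases}$$

Conditions (N1) and (N2) hold, and the hole is intact. For $V=\frac12\omega_*^2q^2$, the Laplace transform of the velocity correlation is

$$\widetilde R(z)=\frac1z\left[1+\frac{\omega_*^2}{z^2}+\int\frac{\rho(\omega)\,d\omega}{\omega^2+z^2}\right]^{-1}.$$

For the free particle, $\omega_*=0$, the time average of $R$ is

$$R_\infty=\Big(1+\int\rho(\omega)\,\omega^{-2}d\omega\Big)^{-1}>0 .$$

The motion is ballistic, and the initial temperature is never forgotten.

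For $0<\omega_*<\omega_1/2$, evaluate the bracket at $z=i\omega$. It tends to $-\infty$ as $\omega\to0$ and is positive at $\omega=\omega_1/2$. So it has a zero inside the hole. This is a localized mode, and the MC fails again.

Now give the free particle the potential $\lambda\cos2\pi q$, or add $\lambda q^4$ to the oscillator. Theorem 5 applies for every $\lambda>0$, and Eq. (12) holds. In the periodic case, the EH for $p$ gives

$$\lim_{t\to\infty}\frac{\langle(q(t)-q(0))^2\rangle}{t^2}=0\quad(\lambda>0),$$

whereas the limit is $R_\infty$ for $\lambda=0$. The long-time limit and the harmonic limit do not commute.

More generally, assume (N1) and (N2) in one dimension, and let $V$ be a confining polynomial or a real-analytic periodic function. Then the MC, the EH and the FDT can fail only if $V$ is quadratic or constant. The examples above show that both exceptions occur.

Theorem 5 also gives information about strictly band-limited noise.

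**Corollary 7.** *Under the assumptions of Theorem 5, replace $\rho$ by $\rho\,\mathbf 1_{\{\omega<\Omega\}}$. Let $A(q,p)$ be continuous and polynomially bounded, and let $\bar A_\Omega$ be its infinite-time average. Then $\bar A_\Omega-\langle A\rangle$ tends to zero in mean square as $\Omega\to\infty$.*

*Proof.* The infinite-time average is an orthogonal projection. Hence, for each $S>0$, the variance of $\bar A_\Omega$ is at most that of $S^{-1}\int_0^SA(t)\,dt$. As $\Omega\to\infty$, the latter converges to its value for the full noise. Indeed, the paths converge in law, and the one-time law is the same Gibbs law for every $\Omega$, which gives uniform integrability. Now let $S\to\infty$ and use Theorem 5. ∎

With the hole fixed, the ballistic coefficient in a nonconstant analytic periodic potential thus tends to zero as the cutoff grows. For the free particle it stays above $R_\infty$.

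## 8 Conclusion

We have extended the hierarchy of [1, 2] to nonlinear forces, for a class of noises that includes those producing ballistic motion and localized modes. Under (N1), (N2), (V1) and (V2), all three conditions hold, with the Kolmogorov property above them:

$$\text{Kolmogorov}\ \Rightarrow\ \text{MC}\ \Rightarrow\ \text{EH and FDT}.$$

The linear violations come from motion that the bath cannot reach. Any anharmonicity of the kind considered here couples that motion to the high frequencies of the bath.

Our results have three limitations. They give no rate of relaxation, and long transients are to be expected when the anharmonicity is weak. They concern initial laws that are absolutely continuous with respect to equilibrium. Finally, the proof needs packets of arbitrarily high frequency, so exact ergodicity at a fixed sharp cutoff remains open. That is the setting of the simulations in [5], and for it we have only Corollary 7.
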